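# Infinite Solution Sets in Right-Angled Artin Groups Contain Arbitrarily High Powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a system of equations over a right-angled Artin group that has infinitely many solutions has solutions containing arbitrarily high powers. This answers a question of Diekert, Natterer, and Thumm, who proved it for quadratic systems. The same holds in every trace monoid, and both results allow arbitrary recognizable constraints. Their conjecture on word equations follows, with unrestricted regular constraints.

## 1 Introduction

Equations over words are the basis of string constraint solving and a central tool in the algorithmic theory of groups. Makanin [14] proved that their satisfiability is decidable, and Schulz [18] added regular constraints. Decidability was later extended to structures in which some generators commute, namely trace monoids (see [4]) and right-angled Artin groups [5]. Descriptions of the full solution sets are also available [2, 3].

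A key parameter in this theory is the *exponent of periodicity* of a solution, the largest $e$ such that the value of some variable contains a non-empty $e$-th power. A word equation with one solution of sufficiently large exponent has infinitely many solutions, which is used to decide finiteness [17]. The converse asks whether an infinite solution set must have unbounded exponent. The known descriptions do not answer this directly, because they generate solutions by iterating morphisms, and iteration can produce long words without high powers.

Diekert, Natterer, and Thumm [6] conjecture that the converse holds for word equations. They prove it for quadratic equations, where each variable occurs at most twice, under restricted regular constraints. They also derive it for two variables from [12]. In [7] they turn to groups. They report that the case of free groups follows from the work of Kharlampovich and Myasnikov and of Sela, although it is not stated there. The case of free abelian groups is elementary, and they ask about the groups in between, above all the right-angled Artin groups. For these they settle quadratic systems.

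In this paper, we prove the converse for *all* systems over *all* right-angled Artin groups and trace monoids, under any recognizable constraints (Theorem 18).

Part of our proof resembles an idea that Havlena, Hečko, Holík, and Lengál [11] used to decide negated string containment. A long word that cannot overlap itself by much, which they call *aligned*, can be handled like a fresh symbol. They construct such words inside non-flat languages, and they obtain new models by inserting a high power at a loop of an automaton. In a counterexample to the converse, alignment comes for free, since a bound on the exponent makes every long factor aligned. We use this to reduce a long solution to a forest of matched positions, and then insert a power along a part of the forest.

Several ingredients are borrowed. Our bands are those of Makanin's generalized equations. The observation that a factor avoiding all cuts can be altered appears in [13, 16], and the linearizations of traces are those of [4, 5]. Sections 5 and 6 are guided by Rips' theory of systems of isometries [1, 10]. In particular, Lemma 11 is modelled on the decomposition into minimal components, Lemma 12 is a discrete relative of Gaboriau's theorem on independent generators [9], and the insertions in Lemmas 15 and 17 are Dehn twists. We prove the versions that we need.

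## 2 Preliminaries

**Words.** A *gap* of a word is a place between two positions or at either end. An *interval* is a set of consecutive positions, and we identify it with the word it spells when no confusion can arise.

**Traces.** Fix a finite set $\Sigma$ of *generators* with a symmetric irreflexive *independence* relation. The *trace monoid* $\mathbb M$ is $\Sigma^*$ modulo $ab=ba$ for independent $a,b$. The positions of a trace are partially ordered by the transitive closure of the order between dependent positions. The words representing the trace are the linear extensions of this order. A *factor* of $x$ is a trace $u$ with $x=puq$, or equivalently a convex set of positions. The *alphabet* of a trace is the set of generators occurring in it.

The *exponent* $\exp(x)$ of a word or trace $x$ is the largest $e$ such that $x$ has a factor $q^e$ with $q\neq1$.

**Groups.** The *right-angled Artin group* $\mathbb G$ has the same presentation as $\mathbb M$. Here the *letters* are $a$ and $a^{-1}$ for $a\in\Sigma$, and $a^{\pm1},b^{\pm1}$ are independent iff $a,b$ are. A trace is *reduced* if it has no factor $aa^{-1}$ for a letter $a$. Every element of $\mathbb G$ has a unique reduced trace, with which we identify it. The words of this trace are the shortest words for the element, and the set of all reduced words is regular. We use three further standard facts.

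- **(G1)** For reduced $y,z$ there are traces $P,Q,R$ such that $y=PQ$, $z=Q^{-1}R$, and $PR$ is reduced [5].
- **(G2)** Every element is conjugate to a trace all of whose powers are reduced [19].
- **(G3)** $\mathbb G$ is residually torsion-free nilpotent [8]. Hence it is residually finite, and $x^k=y^k$ with $k\ge1$ implies $x=y$.

**Equations.** A *system* $\mathcal S$ over $\mathbb M$ or $\mathbb G$ is a finite set of equations with constants and of constraints $X\in L$. Each $L$ is *recognizable*, that is, an inverse image under a morphism to a finite monoid. In free monoids these are the regular languages. We write $\exp(\mathcal S)$ for the supremum of $\exp(\sigma(X))$ over all solutions $\sigma$ and variables $X$.

A *pump* is a sequence of solutions $(\sigma_k)_{k\ge0}$ such that $\sigma_k\ne\sigma_0$ for all $k\geq 1$ and, for each variable $X$,
$$\sigma_k(X)=u_0\,p_1^k\,u_1\cdots p_s^k\,u_s$$
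with $s$, $u_i$, and $p_i$ independent of $k$. For example, $X=b^{k+1}$, $Y=b^k$ is a pump of $XabY=YbaX$.

### 2.1 Normalization

A system is *normalized* if each equation is $X=YZ$, $X=a$, or $X=1$, for variables $X,Y,Z$ and a letter $a$. Lemmas 1–4 are proved in Appendix A.

**Lemma 1.** *If $\mathcal S$ has infinitely many solutions and $\exp(\mathcal S)<\infty$, then some normalized system has the same two properties.*

### 2.2 Auxiliary Lemmas

The first lemma explains why we look for pumps.

**Lemma 2.** *If $\mathcal S$ has a pump, then $\exp(\mathcal S)=\infty$.*

To work with words, we need to linearize traces so that a factor is broken into few pieces. Fix any order on the letters and let $\mathrm{lex}(x)$ be the lexicographically least word of the trace $x$. In $\mathbb G$ this is the short-lex normal form.

**Lemma 3** (cf. [4, 5]). *One can choose a word $\mathrm{nf}(x)$ of every trace $x$, with $\mathrm{nf}(x^{-1})=\mathrm{nf}(x)^{-1}$ in the group case, and a constant $c$ with the following property. For $\nu\in\{\mathrm{nf},\mathrm{lex}\}$ and every factor $u$ of $x$, the word $\nu(u)$ splits into at most $c$ intervals, each of which is also an interval of $\nu(x)$ with the same internal order.*

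The exponent in [7] is measured on normal forms. For short-lex normal forms, this makes no difference.

**Lemma 4.** *If $\exp(x)$ is unbounded on a set of traces, then so is the exponent of the word $\mathrm{lex}(x)$.*

The next lemma is the form of alignment that a bounded exponent provides.

**Lemma 5.** *Consider words of total length $N$ and exponent at most $E\geq 2$, reduced in the group case.*

1. *Two occurrences of a word of length $\ell\ge1$ within one of them start more than $\ell/E$ apart. Altogether there are at most $EN/\ell$ occurrences.*
2. *Let $|w|=2E\varrho>0$. Distinct gaps of one word that are midpoints of occurrences of $w$ or $w^{-1}$ are more than $2\varrho$ apart. No gap is a midpoint of both.*

*Proof.* Occurrences at distance $j\le\ell/E$ cover a word of period $j$ and length at least $(E+1)j$, which is impossible. So a word of length $N'\ge\ell$ contains at most $1+(N'-\ell)E/\ell\le EN'/\ell$ occurrences.

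For the second item, it remains to consider a midpoint of $w$ and a midpoint of $w^{-1}$ at distance at most $2\varrho\le E\varrho$. If they differ, the word between them equals its own inverse. If they coincide, $w$ does. No non-empty reduced word has this property. ∎

Finally, we need loops in a finite monoid. Let $\mu$ be a morphism from words onto a finite monoid $M$. Write $u\sim v$ if $\mu(u)$ and $\mu(v)$ generate the same two-sided ideal.

**Lemma 6.** *Let $u'$ be a suffix of $ug$, and suppose that $u\sim ug\sim u'$.*

1. *There is a word $t$ with $\mu(ugt)=\mu(u)$ and $\mu(u'tg)=\mu(u')$.*
2. *If $u'=u$, then $\mu(ug^e)=\mu(u)$ for some $e\ge1$.*

*Proof.* Finite monoids are stable [15]: $x\sim xy$ implies $\mu(x)\in\mu(xy)M$, and symmetrically. So there are a word $t$ and $s\in M$ with $\mu(ugt)=\mu(u)$ and $s\mu(ug)=\mu(u')$. Then $\mu(u'tg)=s\mu(ugtg)=s\mu(ug)=\mu(u')$.

If $ug=g'u$, choose $e$ such that $\mu(g')^e$ is idempotent. We have $\mu(u)=\mu(g'ut)=\mu(g'^eut^e)$, and hence $\mu(ug^e)=\mu(g'^eu)=\mu(u)$. ∎

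## 3 Overview

Suppose for a contradiction that $\mathcal S$ is normalized, has infinitely many solutions, and satisfies $\exp(\mathcal S)\le E$ for an integer $E\geq2$. By Lemma 2, **$\mathcal S$ has no pump**. These assumptions hold throughout Sections 4–6.

Over $\mathbb G$ we may ignore the constraints when building a pump from a solution $\sigma_0$. They are defined in a finite quotient, and we can replace $k$ by $k$ times its order.

We fix a morphism $\mu$ from words onto a finite monoid $M$ such that $\mu(w)$ determines the alphabet of $w$. Over $\mathbb M$, it also determines which constraints $w$ satisfies. Over $\mathbb G$, it also determines whether $w$ is reduced, and it determines $\mu(w^{-1})$. The last property is obtained by pairing a morphism with its value on $w^{-1}$, taken in the opposite monoid.

We also fix a sequence of solutions $\sigma$ whose total length $N$ tends to infinity. The terms *bounded* and $o(N)$ refer to this sequence, and we pass to subsequences freely.

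In Section 4 we describe $\sigma$ by boundedly many *bands*, each of which matches two intervals. In Section 5 we show that, apart from $o(N)$ positions, all the matchings follow from a forest. This forest contains a large tree attached to the rest by at most two edges. In Section 6 we show that a deep branch of the tree yields a pump, and so does a long path that returns with both orientations. A long path with consistent orientations remains, and Section 7 obtains from it a pump or a high power.

## 4 Replacing Traces by Bands

Let $w_X=\mathrm{nf}(\sigma(X))$, and regard these words as having disjoint sets of positions. A *band* consists of two non-empty intervals, its *bases*, and a bijection between them. The bijection either preserves order and letters, making the band *straight*, or reverses order and inverts letters, making it *flipped*. Bases count as different objects even if they cover the same interval.

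For every equation $X=YZ$, write
$$\sigma(Y)=PQ,\qquad\sigma(Z)=Q^{-1}R,\qquad\sigma(X)=PR$$
by (G1), with $Q=1$ over $\mathbb M$. Each of $P,Q,R$ appears twice. By Lemma 3, its normal form splits into at most $2c$ *blocks*, each of which is an interval at both appearances. Every block gives a band. The number $n$ of bands is bounded, and over $\mathbb M$ all of them are straight.

The *initial cuts* are the gaps at the ends of the words $w_X$ and of the bases. We will add further *cuts* later. The intervals between consecutive cuts are *items*.

A *relabelling* $h$ gives each item $K$ a value in the submonoid or subgroup generated by the alphabet of $K$. It extends to unions of consecutive items by multiplication. We require that one-letter words $w_X$ keep their value, and that the bases of each band get equal values, or inverse values if the band is flipped. Put $\sigma_h(X)=h(w_X)$.

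**Lemma 7.** *For every relabelling $h$, the assignment $\sigma_h$ satisfies all equations.*

*Proof.* The words $w_Y$ and $\mathrm{nf}(P)\,\mathrm{nf}(Q)$ are two arrangements of the same blocks. Blocks whose relative order differs have independent alphabets, so their new values commute. Thus $h(w_Y)=P'Q'$, where $P',Q',R'$ are the products of the new block values along $\mathrm{nf}(P),\mathrm{nf}(Q),\mathrm{nf}(R)$. Likewise $h(w_Z)=Q'^{-1}R'$ and $h(w_X)=P'R'$. The equations $X=a$ and $X=1$ are unaffected. ∎

In a group, the changes made by $h$ might cancel, leaving $\sigma_h=\sigma$. The following invariant detects this. For $A\subseteq\Sigma$, let $\pi$ be the endomorphism of $\mathbb G$ that erases the generators outside $A$. If $v$ is the prefix of $w_X$ ending at a cut, the *displacement* at that cut is
$$\pi(v)^{-1}\pi(h(v)).$$

**Lemma 8.** *Suppose that $\sigma_h=\sigma$. If the alphabet of a band contains $A$, then corresponding ends of its bases have the same displacement.*

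*Proof.* A block that changes its order relative to the block of this band is independent of $A$, so $\pi$ erases its old and new values. We may therefore compute the prefixes in the arrangements $PQ$, $Q^{-1}R$, and $PR$.

For a block of $P$, the two prefixes are equal. For a block of $Q$ or $R$, the prefix in $w_Y$ or $w_X$, respectively, is $\pi(\sigma(Y))$ times the prefix in $w_Z$. The new prefixes satisfy the same relation with $\sigma_h(Y)=\sigma(Y)$. This common factor cancels in the displacement. ∎

There is a simpler way to exclude cancellation, which also preserves constraints. Suppose a gap is preceded by $u$ and followed by $v$ inside its item, with $|u|=|v|=\varrho$. A word $g$ is *$\varrho$-silent* at this gap if $\mu(ugv)=\mu(uv)$.

**Lemma 9.** *Fix gaps more than $2\varrho$ apart. For each $k\geq 0$, insert at each of them a $\varrho$-silent word that is a product of $k$-th powers of fixed words, not all of these words being empty. If the bases of each band keep equal (respectively, inverse) values, we obtain a pump.*

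*Proof.* The contexts of the gaps are disjoint, so every item keeps its $\mu$-value and hence its alphabet. Lemma 7 applies. Over $\mathbb M$ the constraints are preserved, and over $\mathbb G$ the words stay reduced. In both cases the total length increases when $k\geq1$. ∎

## 5 Treating Long Factors as Symbols

By Lemma 5, a factor of length proportional to $N$ has boundedly many occurrences. We can therefore mark all of them by cuts, as if it were a symbol of the system. We use this first to make the items uniform with respect to $\mu$, and then to remove redundant matchings.

### 5.1 Making the Items Homogeneous

An interval *touches* a cut if the cut lies inside it or at one of its ends. Its *copies* are the intervals obtained by repeatedly applying a band one of whose bases contains the current interval.

**Lemma 10.** *Every interval of length at least $(2E+1)|M|$ has a copy that touches an initial cut.*

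*Proof.* Suppose not, and skip the first $E|M|$ letters of the interval. The word formed by the next $|M|$ letters has prefixes $u$ and $ug$ with $g\neq1$ and $\mu(u)=\mu(ug)$. Thus $g^k$ is $|M|$-silent at the gap after $u$.

Insert $g^k$ at this gap in every copy, using $g^{-k}$ in inverted copies. These gaps are more than $2|M|$ apart by Lemma 5. A base that meets a copy contains it, so every band maps insertions to insertions. Lemma 9 gives a pump, a contradiction. ∎

**Lemma 11.** *There are boundedly many additional cuts and an integer $\rho=o(N)$, with $\rho\ge(2E+1)|M|$, such that $v\sim K$ for every interval $v$ of length at least $\rho$ in an item $K$.*

*Proof.* Call an interval *saturated* if no strictly larger interval containing it is $\sim$-equivalent to it. It suffices to check extensions by one position.

At most $|M|^2$ saturated intervals touch a given cut. Indeed, suppose two of them have the same $\mu$-value to the left of the cut and the same $\mu$-value to the right. If one reached farther on some side, the other could be extended on that side without changing its value.

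If a saturated interval touches no initial cut, every base that meets it contains it and both neighbouring positions. Its image is then saturated too. By Lemma 10, every saturated interval of length at least $(2E+1)|M|$ therefore has a saturated copy touching an initial cut. So these intervals spell boundedly many words.

Along a subsequence, each of these words has length either $o(N)$ or at least $\varepsilon N$, for a fixed $\varepsilon>0$. Choose $\rho=o(N)$ larger than $(2E+1)|M|$ and all lengths of the first kind. The words of the second kind have boundedly many occurrences by Lemma 5, and we cut at their ends.

An interval $v\subseteq K$ of length at least $\rho$ lies in a saturated interval $F\sim v$. The ends of $F$ are cuts, so $v\subseteq K\subseteq F$ and $v\sim K$. ∎

This property survives the addition of further cuts.

### 5.2 Removing Cycles

Let $\Gamma$ be the multigraph on positions in which every band joins each position of one base to its image. Its degree is at most $2n$. Since no letter is its own inverse, every closed walk has an even number of flipped edges.

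We will keep a subinterval of each band and call the resulting bases *kept*. A *route* is a sequence of kept bases. Applying their bands in turn defines a partial map on positions. For a non-empty route, the domain is an interval, on which the map is a translation or a reflection.

**Lemma 12.** *We can keep a subinterval of every band so that the kept edges form a spanning forest $\Phi$ of $\Gamma$ with the following property. Every band splits into boundedly many sub-bands, each of which either agrees with a route of bounded length or is declared* frozen. *The frozen sub-bands have total length $o(N)$.*

*Proof.* Assign distinct numbers in $(0,1)$ to the $2n$ ends of the bands. In a band with edges $0,\dots,\ell-1$ and end numbers $\theta,\theta'$, edge $i$ has *depth*
$$\min(i+\theta,\ \ell-1-i+\theta').$$
It *belongs* to the end attaining the minimum. All depths are distinct. One step along a band changes the depth by at most $1$, and a step towards the end to which the edge belongs lowers it by exactly $1$.

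Scan the edges by decreasing depth. Keep an edge unless it closes a cycle with edges already kept, in which case drop it.

*The dropped edges lie at the ends.* A dropped edge $e$ lies on a cycle whose other edges are deeper. Move $e$ by $j$ steps towards its end. The whole cycle can move in parallel, since its other edges have enough room on both sides and it has an even number of flips. Those edges remain deeper than the moved edge, which is therefore dropped too.

So at each end $i$, exactly the outermost $m_i$ edges are dropped, for some $m_i\geq0$. If $m_i>0$, let $e_i$ be the innermost of them and $\gamma_i$ the path in $\Phi$ joining its endpoints. Every dropped edge at this end has a *detour*, the corresponding shift of $\gamma_i$. The detour consists of deeper edges, though they need not be kept.

*Deep edges have short paths.* Along a subsequence, each end is either *narrow*, with $m_i=o(N)$, or *wide*, with $m_i\geq\varepsilon N$. If no end is wide, we freeze all dropped edges and are done. Otherwise let $m$ be the least $m_i$ at a wide end.

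Consider a path whose edges all have depth at least $m/2$. Its vertices are centres of occurrences of one word of length $2\lfloor m/2\rfloor+1$, or of its inverse. By Lemma 5 the path has bounded length. So the endpoints of every dropped edge of depth at least $m/2$ are joined by a bounded path in $\Phi$. In particular, $\gamma_i$ is bounded at each wide end.

*Shallow edges need boundedly many detours.* Call an edge *pending* if it is dropped at a wide end and has depth below $m/2$. Consider a sequence of pending edges, each on the detour of the previous one. Their depths increase, so they are distinct.

Let $e,e'$ be consecutive, with $e$ at the end $i$. As $e$ moves inward to $e_i$, it runs through at least $\lceil m/2\rceil$ edges. In parallel, $e'$ moves to an edge deeper than $e_i$, so it also moves away from its end. Consequently, the intervals of length $\lceil m/2\rceil$ extending inward from the edges of the sequence all spell one word, up to inversion. Lemma 5 and the degree bound show that the sequence has bounded length.

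Start with any edge and replace pending edges by their detours until none remain. Then replace dropped edges of depth at least $m/2$ by their paths in $\Phi$. The result is a walk of bounded length, consisting of kept edges and edges dropped at narrow ends. Only $o(N)$ edges lie within bounded distance of the latter. Hence, for a constant $\ell_0$, all but $o(N)$ edges have their endpoints joined by a route of length at most $\ell_0$.

A route that agrees with a band at one position has the same orientation, so it agrees wherever both are defined. That set is an interval. There are boundedly many routes of length at most $\ell_0$, and we freeze what these intervals do not cover. ∎

Add cuts at the ends of the kept bases, of the bases of all these sub-bands, and of their intermediate images along the routes. The items are now final, and their number $B$ is bounded.

### 5.3 Finding a Large Clean Tree

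A position is *clean* if it lies in no frozen sub-band and its item has at least $E\rho$ further positions on each side of it. All but $o(N)$ positions are clean. An *exit* of a subtree of $\Phi$ is an edge of $\Phi$ with exactly one endpoint in the subtree.

**Lemma 13.** *The forest $\Phi$ has a subtree $T$ of clean positions with one or two exits such that $|T|\to\infty$.*

*Proof.* Every component of $\Phi$ contains an unclean position. Otherwise no copy of the interval of length $\rho$ starting at one of its positions would touch a cut, contrary to Lemma 10.

Let $U$ be the set of unclean positions, and take the union of all paths in $\Phi$ between members of $U$. Its leaves are in $U$, so it has at most $|U|$ vertices of degree three or more. Delete these vertices and $U$ from $\Phi$.

Every remaining component has an exit. It cannot have three, since it would then contain one of the deleted branching vertices. There are at most $4n|U|=o(N)$ components, and together they contain $N-o(N)$ positions. Take the largest. ∎

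## 6 Pumping Along the Tree

Give the vertices of $T$ *signs* that agree across straight edges and differ across flipped ones. The *anchor* of a positive vertex is the gap on its left, and that of a negative vertex is the gap on its right.

Since the vertices are clean, all anchors are midpoints of one word of length $2E\rho$, inverted for negative vertices. This has three consequences.

- By Lemma 5, anchors of different vertices in one word are more than $2\rho$ apart.
- By Lemma 11, all items meeting $T$ have the same alphabet $A$.
- A word that is silent at one anchor is silent at every other, after inversion if the signs differ. Here and below, *silent* means $\rho$-silent.

### 6.1 Insertion Schemes

A *half-edge* $(z,\beta)$ is a position $z$ together with a kept base $\beta$ containing it. A *scheme* assigns to each half-edge a word $\iota(z,\beta)$ with alphabet in $A$, empty if $z\notin T$, subject to two conditions.

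- **(S1)** The two halves of an edge of $\Phi$ carry equal words, or inverse words if the edge is flipped.
- **(S2)** For each item $K$, inserting the words $\iota(z,\beta)$ at the anchors in $K$ gives a value $h(K)$ that does not depend on the kept base $\beta\supseteq K$.

Items that miss $T$ keep their value. To *spread* a word from a vertex over a set of edges means to put it on all their half-edges, inverted at vertices of the opposite sign. Half-edges that we do not mention carry the empty word.

Over $\mathbb G$, let $L(z,\beta)$ and $R(z,\beta)$ be the displacements immediately before and after the insertion at $z$. They are computed as at a cut, using the insertions of $\beta$ within the item of $z$. Thus $R(z,\beta)=L(z,\beta)\,\iota(z,\beta)$. Passing an unchanged word $g$ with alphabet in $A$ turns a displacement $\eta$ into $g^{-1}\eta g$.

**Lemma 14.** *A scheme defines a relabelling $h$. If $\sigma_h=\sigma$ over $\mathbb G$, then the pair $(L,R)$ is preserved across straight edges of $T$ and swapped across flipped ones.*

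*Proof.* Suppose a kept band maps a union of consecutive items onto another such union. By (S1) and (S2), their values are equal, or inverse if the band is flipped. This applies to every step of the routes in Lemma 12. Frozen sub-bands and one-letter words are unchanged, so $h$ is a relabelling.

If $\sigma_h=\sigma$, Lemma 8 gives equal displacements at corresponding ends of any band with an edge in $T$. Follow its two bases in parallel. The old words match throughout. The new values match on the sub-bands before the kept part, and then insertion by insertion. So the displacements remain equal. ∎

The basic scheme uses the fact that a power of $g$ can be inserted on either side of an occurrence of $g$.

**Lemma 15.** *There is no subtree $S\subseteq T$ with vertices $x\in S$ and $y\in T\setminus S$ such that*

1. *$x$ and $y$ have the same sign and lie in one item, with no vertex of $S$ between them, and*
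2. *for some base $\beta$, the exits of $S$ are exactly the two edges with half-edges $(x,\beta)$ and $(y,\beta)$.*

*Proof.* Let $g$ be the word between the two anchors. Both anchors are preceded by the same word $u$ of length $\rho$, and $u\sim ug$ by Lemma 11. By Lemma 6, there is $e\ge1$ such that every $g^{ek}$ is silent at $x$.

Spread $g^{ek}$ from $x$ over the edges of $S$ and the exit to $y$. The base $\beta$ has this insertion at $y$ and none at $x$. Every other base has it at $x$ and none at $y$. The two results are equal, and at all other vertices the bases agree. So we have a scheme, and Lemmas 14 and 9 give a pump. ∎

### 6.2 Bounding the Branches

A *branch* is a subtree of $T$ with exactly one exit. We root it at the vertex incident with that exit. The *parent base* of a vertex is the base through which one leaves it towards the exit.

**Lemma 16.** *In a branch, no vertex lies in the same item as one of its proper descendants.*

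*Proof.* Otherwise choose such a vertex $x$ and descendant $y$ as close as possible within their item. No descendant of $x$ lies between them. By left–right symmetry, assume that $x$ is to the left of $y$. Let $g$ be the word between their anchors and $\beta$ the parent base of $y$.

*Case 1: the parent base of $x$ is not $\beta$.* Let $u,u'$ be the words of length $\rho$ before the anchors of $x,y$. Lemmas 11 and 6 give $t$ with $\mu(ugt)=\mu(u)$ and $\mu(u'tg)=\mu(u')$.

Spread $(gt)^k$ from $x$ over the edge at $(x,\beta)$ and all edges below it. Let $w$ be the word this puts at $y$, which is empty if it does not reach $y$. On the edges below $y$, spread $(tg)^kw$ from $y$ instead. All these words are silent.

The base $\beta$ replaces $g$ by $(gt)^kgw$, and every other base replaces it by the same word $g(tg)^kw$. Lemmas 14 and 9 give a pump.

*Case 2: both parent bases are $\beta$ and the signs agree.* Let $S$ be the subtree of $x$ with the subtree of $y$ removed. This contradicts Lemma 15.

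*Case 3: both parent bases are $\beta$ and the signs differ.* We are then in $\mathbb G$. Take $a\in A$ and $S$ as in Case 2. Spread $a^k$ from $x$ over $S$ and the edge to $y$, so that $\iota(y,\beta)=a^{-k}$. Spread $g^{-1}a^{-k}ga^{-k}$ from $y$ over the edges below it. Every base replaces $g$ by the element $ga^{-k}$, so this is a scheme.

Suppose that it leaves $\sigma$ unchanged. Let $\eta$ be the displacement before the insertion at $x$, which is the same for all bases. At the inner vertices of the path from $x$ to $y$, the pair $(L,R)$ is also independent of the base, since none of them lies between $x$ and $y$. This path has an odd number of flips, so Lemma 14 gives $L(y,\beta)=\eta a^k$.

The base $\beta$ has no insertion at $x$, so also $L(y,\beta)=g^{-1}\eta g$. Comparing the exponent sums of $a$ gives $k=0$. Hence these schemes form a pump. ∎

It follows that a downward path in a branch has at most $B$ vertices, so branches have bounded size. For large $N$, the tree $T$ therefore has two exits. It consists of the path between them and of *side branches* attached to this path. The length of the path tends to infinity. Remove $B+1$ vertices from each of its ends and call the rest the *spine*.

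Call a kept base *deep* at $z$ if some path of $B+1$ edges in $\Phi$ leaves $z$ through it. This depends only on which routes of length $B+1$ are defined at $z$. So the items split into boundedly many intervals, called *cells*, on each of which the set of deep bases is constant.

A spine vertex has exactly two deep bases, those of the path. A vertex in a side branch has at most one. Hence **a cell that meets the spine meets no side branch**, and the path passes through all its spine vertices using the same two bases. We call them $\top$ and $\bot$.

### 6.3 Ruling Out Mixed Signs

Over $\mathbb G$, the spine may return to a cell with both signs, so that Lemma 15 does not apply. In this situation we thicken the cell and a piece of the spine into a surface and twist along one of its boundary curves. The proof describes these curves combinatorially.

**Lemma 17.** *No cell contains three positive and three negative vertices of the spine.*

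*Proof.* Suppose a cell does. List its spine vertices $y_0,\dots,y_r$ in the order of the spine. Let $u_j$ be the word from the leftmost of their anchors to the anchor of $y_j$, and let $H\le\mathbb G$ be generated by the $u_j$.

*The group $H$ is not abelian.* Let $g_1,\dots,g_r\in H$ be the words between consecutive anchors, from left to right. For some letter $a$, every positive anchor is followed by $a$ and every negative anchor is preceded by $a^{-1}$. As there are three of each, we find $i\ne j$ such that $g_i$ begins with $a$ and $g_j$ ends with $a^{-1}$. If $H$ were abelian, we could rearrange $g_1\cdots g_r$ to contain $g_jg_i$ and thereby shorten it. But this word is reduced.

*A family of schemes.* Call the subpaths from $y_{j-1}$ to $y_j$ *arcs*, and the half-edges at their ends *ports*. Each port lies on $\top$ or $\bot$, and both bases have ports. Give each port a left and a right *side*. For a side $s$ at $y_j$, put $u_s=u_j$. Link the sides as follows.

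1. Each arc links the sides of its two ports. It links left to left and right to right if their signs agree, and crosswise otherwise.
2. On each of $\top$ and $\bot$, the right side of a port is linked to the left side of the next port in the word. The left sides of the leftmost ports of $\top$ and $\bot$ are linked, and so are the right sides of their rightmost ports.

Every side has one link of each kind, so the links form disjoint cycles. Call a map $f$ from sides to $H$ *consistent* if $f(s)$ agrees across links of the first kind and $F(s)=u_sf(s)u_s^{-1}$ agrees across links of the second kind.

Given a consistent $f$, put $f(s)f(s')^{-1}$ on the port with left side $s$ and right side $s'$. Spread it over the arc and over the side branches at the arc's inner vertices, including their exits. The links of the first kind ensure that both ports of the arc prescribe the same words. Over the side branches at $y_j$ and their exits, spread $\iota(y_j,\top)$. This gives (S1).

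For (S2), only the segment $g_1\cdots g_r$ needs attention. The insertions of $\top$ multiply it on the left by the product of the terms $F(s)F(s')^{-1}$ over the ports of $\top$. This telescopes to $F(s_{\rm first})F(s_{\rm last})^{-1}$. The links of the second kind give the same result for $\bot$, and all other bases copy $\top$.

*When the scheme changes nothing.* Suppose that $\sigma_h=\sigma$. Each half-edge that received its word from a port carries $f(s)f(s')^{-1}$, where $s,s'$ are the sides of that port in the appropriate order. Call $Lf(s)=Rf(s')$ its *middle value*. By Lemma 14, this is constant on each arc with its side branches. The side branches at $y_j$ share the middle value of $(y_j,\top)$ if that is a port.

For a port at $y_j$ with middle value $\xi$, consider $u_j\xi u_j^{-1}$. Between consecutive ports of one base, the displacement and $f$ are conjugated by the same word. So this element is the same for all ports of that base. The link between the two leftmost ports shows that it is the same for $\top$ and $\bot$.

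In particular, two ports at one vertex have equal middle values. Following the arcs, we see that all middle values equal one element $\xi$. Then $u_j\xi u_j^{-1}$ is independent of $j$. Since one $u_j$ is empty, $\xi$ commutes with all of $H$.

Now take the word containing the cell, and in it the leftmost vertex with a half-edge that received its word from a port. No insertion precedes it, so $L=1$ there. Thus $\xi=f(s^*)$ for a side $s^*$ that does not depend on $f$. We have shown that $\sigma_h=\sigma$ forces $f(s^*)$ to be central in $H$.

*Choosing $f$.* Propagating a value from $s^*$ around its cycle conjugates it by a fixed element $b\in H$. Choose a non-central $w\in H$ that commutes with $b$. If $b$ is not central, take $w=b$, and otherwise take any non-central element.

There is a consistent map with $f(s^*)=w^k$ that is trivial on the other cycles. For $k\geq1$, the element $w^k$ is not central, since $tw^kt^{-1}=w^k$ implies $twt^{-1}=w$ by (G3). So the resulting solution differs from $\sigma$. All values of $f$ are $k$-th powers of fixed elements, and we have a pump. ∎

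## 7 The Main Theorem

We now complete the argument.

**Theorem 18.** *Let $\mathcal S$ be a finite system of equations with recognizable constraints over a right-angled Artin group or a trace monoid. If $\mathcal S$ has infinitely many solutions, then $\exp(\mathcal S)=\infty$. Moreover, for some variable $X$, the words $\mathrm{lex}(\sigma(X))$ contain arbitrarily high powers as $\sigma$ ranges over the solutions.*

*Proof.* The second claim follows from the first by Lemma 4. If the first fails, Lemma 1 puts us in the setting of Section 3.

By Lemma 17, in each cell one sign is carried by at most two spine vertices. Deleting these boundedly many vertices leaves a subpath $\Pi$ whose length tends to infinity and which visits each cell with only one sign.

Let $y_1,y_2,y_3$ be consecutive visits of $\Pi$ to a cell. We claim that $y_2$ lies between $y_1$ and $y_3$ in the word. Two of the three, say $x$ and later $y$, are entered through the same base $\beta\in\{\top,\bot\}$. Let $S$ be the subpath from $x$ up to but excluding $y$, together with its side branches. If the claim fails, no vertex of $S$ lies between $x$ and $y$, contrary to Lemma 15. Hence the visits to each cell move strictly in one direction.

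Let $C$ bound the number of cells. Any $C+1$ consecutive vertices of $\Pi$ include two in the same cell. They are joined by a route of length at most $C$, which is a translation because their signs agree. There are boundedly many such routes.

For large $N$ we therefore find $E+1$ disjoint subpaths that start and end in the same cell and follow the same route. Let this route translate by $\delta\neq0$, and let $x_0,\dots,x_E$ be the starting vertices in the order of $\Pi$. The visits
$$x_0,\ x_0+\delta,\ x_1,\ x_1+\delta,\ \dots,\ x_E$$
move in one direction, so $x_0$ and $x_E$ are at least $E|\delta|$ apart. The domain of a route is an interval, so it contains the whole interval from $x_0$ to $x_E$. That interval thus occurs again at distance $|\delta|$, contrary to Lemma 5. ∎

### 7.1 Word Equations with Regular Constraints

Take the empty independence relation in $\mathbb M$. Non-emptiness of a variable is a regular constraint, so free semigroups are covered as well. We obtain the conjecture of [6] without restrictions on the equations or the constraints.

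**Corollary 19.** *A system of word equations with regular constraints has infinitely many solutions if and only if its exponent of periodicity is infinite.*

## 8 Future Work

Three questions remain open here. First, Theorem 18 does not say which variable contains the high powers. We do not know from this proof whether every variable with infinitely many values does. Second, Case 3 of Lemma 16 and Lemma 17 use cancellation. They therefore do not cover monoids with involution, or groups with rational rather than recognizable constraints. Third, our use of subsequences gives no explicit bound on how long a solution of small exponent must be before it yields a pump.

## References

1. M. Bestvina and M. Feighn. Stable actions of groups on real trees. *Invent. Math.* 121, 1995.
2. M. Casals-Ruiz and I. Kazachkov. On systems of equations over free partially commutative groups. *Mem. Amer. Math. Soc.* 212, 2011.
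3. V. Diekert, A. Jeż, and M. Kufleitner. Solutions of word equations over partially commutative structures. *ICALP*, 2016.
4. V. Diekert, Yu. Matiyasevich, and A. Muscholl. Solving word equations modulo partial commutations. *Theoret. Comput. Sci.* 224, 1999.
5. V. Diekert and A. Muscholl. Solvability of equations in graph groups is decidable. *Internat. J. Algebra Comput.* 16, 2006.
6. V. Diekert, S. Natterer, and A. Thumm. Quadratic word equations with regular constraints and the exponent of periodicity. arXiv:2511.08208, 2025.
7. V. Diekert, S. Natterer, and A. Thumm. Quadratic equations in graph products of groups and the exponent of periodicity. *J. Groups Complex. Cryptol.* 18(1), 2026. arXiv:2602.22123.
8. G. Duchamp and D. Krob. The lower central series of the free partially commutative group. *Semigroup Forum* 45, 1992.
9. D. Gaboriau. Générateurs indépendants pour les systèmes d'isométries de dimension un. *Ann. Inst. Fourier* 47, 1997.
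10. D. Gaboriau, G. Levitt, and F. Paulin. Pseudogroups of isometries of ℝ and Rips' theorem on free actions on ℝ-trees. *Israel J. Math.* 87, 1994.
11. V. Havlena, M. Hečko, L. Holík, and O. Lengál. Negated string containment is decidable. *MFCS*, 2025. arXiv:2506.22061.
12. L. Ilie and W. Plandowski. Two-variable word equations. *RAIRO Theor. Inform. Appl.* 34, 2000.
13. J. Karhumäki, F. Mignosi, and W. Plandowski. The expressibility of languages and relations by word equations. *J. ACM* 47, 2000.
14. G. S. Makanin. The problem of solvability of equations in a free semigroup. *Math. USSR-Sb.* 32, 1977.
15. J.-É. Pin. *Varieties of Formal Languages*. Plenum, 1986.
16. W. Plandowski and W. Rytter. Application of Lempel-Ziv encodings to the solution of word equations. *ICALP*, 1998.
17. W. Plandowski and A. Schubert. On the complexity of computation maximal exponent of periodicity of word equations and expressible relations (note). *Theoret. Comput. Sci.* 792, 2019.
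18. K. U. Schulz. Makanin's algorithm for word equations: two improvements and a generalization. *IWWERT*, 1990.
19. H. Servatius. Automorphisms of graph groups. *J. Algebra* 126, 1989.

## A Proofs for Section 2

Let $d$ be the number of letters. A non-empty trace is *connected* if its letters form a connected subgraph of the dependence relation. Every trace is a product of pairwise independent connected *components*. So only connected $q$ need to be considered in the definition of the exponent. We use two observations.

**(A)** If $q$ is connected, every position in the $i$-th copy of $q$ in $q^e$ precedes every position in the $j$-th copy whenever $j\geq i+d$. To see this, follow a path of dependent letters and advance at least one copy at each step. By convexity, a factor of $q^e$ with at least $f|q|$ positions, for an integer $f$, has exponent at least $f-2d$.

**(B)** The trace of a product $x_1\cdots x_s$, reduced in the group case, is $f_1\cdots f_s$ with $f_i$ a factor of $x_i$. This follows from (G1) by induction, since a prefix of a product of traces is a product of their prefixes.

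*Proof of Lemma 1.* Introduce variables for $1$, for the letters, for the prefixes of both sides of every equation, and, over $\mathbb G$, for inverses of variables. These can be defined by normalized equations, and an equality $X=Y$ becomes $X=YZ$ with $Z=1$. Solutions correspond bijectively.

Each new value is a product of a bounded number $s$ of letters, old values, and their inverses. Write it as in (B). If it contains $q^e$ with $q$ connected, some $f_i$ shares at least $e|q|/s$ positions with $q^e$. Their intersection is a factor of both. By (A), $\lfloor e/s\rfloor-2d\le\max(1,\exp(\mathcal S))$, so $e$ is bounded. ∎

*Proof of Lemma 2.* Over $\mathbb M$, some $p_i$ is non-empty, and $p_i^k$ is a factor of $\sigma_k(X)$.

Over $\mathbb G$, suppose the pump took finitely many values. By (G3), some finite quotient separates them. If $k$ is its order, then $\sigma_k$ and $\sigma_0$ agree in the quotient, a contradiction. So the length of some $\sigma_k(X)$ is unbounded.

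By (G2), we may assume that all powers of the $p_i$ are reduced. By (B), for some $i$ the traces $\sigma_k(X)$ contain arbitrarily long factors of powers of $p_i$. The same then holds for one component of $p_i$, and (A) applies. ∎

*Proof of Lemma 3.* We define $\mathrm{nf}$ and prove the claim by induction on the number of generators. Pick a generator $a$, and let $a_1<\dots<a_r$ be the positions of $x$ labelled $a^{\pm1}$. For any other position $z$, put
$$\mathrm{lo}(z)=\max(\{0\}\cup\{i:a_i<z\}),\qquad \mathrm{hi}(z)=\min(\{r+1\}\cup\{i:z<a_i\}).$$
Let $m=(\mathrm{lo}(z)+\mathrm{hi}(z))/2$. The *slot* of $z$ is $\lfloor m\rfloor$, except that it is $m-1$ if $m$ is an integer and $a_m$ is labelled $a^{-1}$.

Slots are monotone in the order of positions and lie between $\mathrm{lo}(z)$ and $\mathrm{hi}(z)-1$. Thus $x=x_0a_1x_1\cdots a_rx_r$, where $x_j$ consists of the positions in slot $j$. Set
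$$\mathrm{nf}(x)=\mathrm{nf}(x_0)\,a_1\,\mathrm{nf}(x_1)\cdots a_r\,\mathrm{nf}(x_r).$$
This rule commutes with inversion.

For fixed $j$, we claim that the positions with $\mathrm{lo}(z)\le j<\mathrm{hi}(z)$ have at most $d+2$ values of $\mathrm{hi}$. Suppose $\mathrm{hi}(z)=i$ with $j+1<i\le r$. Take an increasing chain from $z$ to $a_i$ in which consecutive letters are dependent. Let $z'<z''$ be the step at which it first becomes $\ge a_{j+1}$.

The letter of $z''$ occurs at no position $v$ with $a_{j+1}\le v\le a_{i-1}$. Such a $v$ would be comparable with $z'$, giving $z'\ge a_{j+1}$ or $z<a_{i-1}$, both of which are false. So the set of letters between $a_{j+1}$ and $a_i$ grows strictly at $i$, which happens at most $d$ times. This proves the claim. The same bound holds for $\mathrm{lo}$ by symmetry.

Now let $x=puq$, where $p$ contains $a_1,\dots,a_s$ and $u$ contains $a_{s+1},\dots,a_t$. Number the slots of $u$ from $s$ to $t$. Call a position of $x$ *exceptional* if $\mathrm{lo}(z)\le j<\mathrm{hi}(z)$ for $j=s$ or $j=t$. By the claim, the exceptional positions occupy boundedly many slots of $x$ and of $u$.

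Every other position of $u$, apart from the $a_i$, has the same slot in both traces. No other position of $p$ or $q$ has a slot strictly between $s$ and $t$. So $x_j=u_j$ for all but boundedly many $j$ in this range, and the stretches between the remaining slots are common intervals of the two normal forms.

The remaining positions of $u$ lie in boundedly many sets $x_j\cap u_{j'}$. Each is a factor of both $x_j$ and $u_{j'}$. Applying the induction hypothesis twice splits it into boundedly many common intervals.

For $\mathrm{lex}$, let $a_1,\dots,a_r$ be the occurrences of the largest letter, and use induction on the number of letters. The least word takes this letter only when no other letter is available. Hence $\mathrm{lex}$ satisfies the same recursion with slot $\mathrm{lo}(z)$, and the proof is unchanged. ∎

*Proof of Lemma 4.* Let $x$ contain $q^e$ with $q$ connected. Apply Lemma 3 to the first and the last $e-1$ copies of $q$ in $q^e$. Some interval of $\mathrm{lex}(q^{e-1})$ of length at least $(e-1)|q|/(2c)$ is then an interval of $\mathrm{lex}(q^e)$ in both roles.

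By (A), these two occurrences are at a positive distance of at most $2d|q|$. So the exponent of $\mathrm{lex}(q^e)$ tends to infinity with $e$, uniformly in $q$. This word splits into at most $c$ intervals of $\mathrm{lex}(x)$, so the same holds for $\mathrm{lex}(x)$. ∎
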